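\documentclass[oneside]{amsart}
\usepackage{geometry,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem*{LCP}{Laurent Cancellation Problem}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\X}{\widetilde{X}}

\begin{document}

\title[Laurent cancellation for affine-ruled varieties]{A short proof that Laurent cancellation fails for affine-ruled varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dubouloz and Poloni found nonisomorphic factorial varieties with isomorphic $\C^*$-cylinders among the hypersurfaces $t^{\ell}(x_1^2\cdots x_n^2z-y^m)=1$. We give a short self-contained proof of their theorem, using one grading and a comparison of two coefficients. We also give elementary proofs of their results on the surfaces $t^{\ell}(x^p+y^q)=1$ and on cartesian squares. Both families are classified for all values of $\ell$.
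\end{abstract}
\maketitle

\section*{Introduction}

This note is about the following question, in which $\A^1_*=\mathrm{Spec}(\C[t^{\pm1}])$.

\begin{LCP}
Is a complex affine variety $X$ determined up to isomorphism by its cylinder $X\times\A^1_*$?
\end{LCP}

Freudenburg \cite{F-Laurent} showed that this is so for curves. Dubouloz \cite{D-Tori} showed it for varieties of log-general type, but also found smooth factorial counterexamples in every dimension $d\geq2$. Dubouloz and Poloni \cite{DP} then found counterexamples which are affine-ruled, i.e.~contain a dense open subset of the form $U\times\A^1$, and so have negative logarithmic Kodaira dimension. Their main theorem reads as follows.

\begin{thm*}
Fix $n\geq1$ and $m\geq2$, and put
\[X_{n,m,\ell}=\{t^{\ell}(x_1^2\cdots x_n^2z-y^m)=1\}\subset\A^{n+3}.\]
If $\ell,\ell'\geq1$ are coprime with $m$ and $\ell'\not\equiv\pm\ell \pmod m$, then $X_{n,m,\ell}$ and $X_{n,m,\ell'}$ are nonisomorphic smooth factorial affine-ruled varieties of dimension $n+2$, whose $\A^1_*$-cylinders are isomorphic.
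\end{thm*}

The difficulty is to tell the two varieties apart. The proof in \cite{DP} first computes their units in order to pass to the generic fibers of $t$, which are Danielewski varieties over $\C(t)$. It then carries over to this field results and arguments of \cite{D-Dan} and \cite{P}, which describe every locally nilpotent derivation, its kernel and the kernel of its square. From these it deduces that an isomorphism permutes the $x_i$ up to scalars and is affine in $y$. The essential input, which goes back to Makar-Limanov \cite{ML} for $n=1$, is that locally nilpotent derivations annihilate the $x_i$. This has since been reproved, for general Danielewski varieties. Gaifullin \cite{G} reduces it, through torus gradings and extensions of scalars, to the rigidity of certain curves, which he obtains from the Riemann--Hurwitz formula. Ghosh and Gupta \cite{GG} use induction on $n$ and several filtrations, and classify these varieties over any field.

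Our purpose is to give a direct proof which quotes none of these results. We keep Makar-Limanov's idea of using derivations, and we use a grading in the same way as \cite[Section 3]{G}. The simplification comes from two observations. First, the equation involves the $x_i$ only through their product $u$, and a derivation $\delta$ annihilating $t$ and $z$ satisfies $u\mid\delta y$ and $y\mid\delta u$. This replaces the rigidity theorems and the induction on $n$. Second, there is no need to know what an isomorphism does to the individual $x_i$: the coordinate ring is free over $\C[t^{\pm1},x_1,\ldots,x_n]$, and two coefficients of the equation in a basis already give $\ell'\equiv\pm\ell$. The description of all derivations and the preliminary reduction to generic fibers are thus not needed, and neither is the coprimality of $\ell$ and $m$ in this part of the proof.

\smallskip
Section 1 recalls the isomorphisms constructed in \cite{DP}. Section 2 treats the other family of that paper, for which we obtain the following.

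\begin{thm*}
Let $p,q\geq2$ be coprime and let $\ell,\ell'\geq1$. The surfaces $t^{\ell}(x^p+y^q)=1$ and $t^{\ell'}(x^p+y^q)=1$ are isomorphic if and only if $\ell'\equiv\pm\ell\pmod{pq}$. If $\ell$ and $\ell'$ are coprime with $pq$, they are smooth and factorial, with isomorphic $\A^1_*$-cylinders.
\end{thm*}

Here a count of monomials replaces the theorems on cyclic covers of prime degree used in \cite{DP}, so that $p$ need not be prime. Section 3, which is independent of Section 2, contains the proof of the main theorem. In Section 4 we recover nonisomorphic varieties with isomorphic squares in all dimensions $d\geq2$.

\section{Semi-invariant polynomials and isomorphic cylinders}

Varieties, isomorphisms and derivations are over $\C$.

\begin{notation}
Let $f$ be a nonzero polynomial on $\A^d$ which is semi-invariant of weight $m\geq1$ for an action of $\mathbb{G}_m$, that is, $f(s\cdot v)=s^mf(v)$. For $\ell\geq1$ we put
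\[\X_{f,\ell}=\{(v,t)\in\A^d\times\A^1_*\mid t^{\ell}f(v)=1\}.\]
\end{notation}

The maps below are those of \cite[Section 1]{DP}.

\begin{prop}\label{prop:isos}
Let $\ell,\ell'\geq1$.
\begin{enumerate}
\item If $\ell'\equiv\pm\ell\pmod m$, then $\X_{f,\ell}\simeq\X_{f,\ell'}$.
\item If $\ell$ is coprime with $m$, then $\X_{f,\ell}\times\A^1_*\simeq\X_{f,1}\times\A^1_*$, and $\X_{f,\ell}$ is a smooth factorial variety of dimension $d$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Write $\ell=\varepsilon\ell'+km$ with $\varepsilon=\pm1$. The automorphism $(v,t)\mapsto(t^k\cdot v,t^{\varepsilon})$ of $\A^d\times\A^1_*$ pulls $t^{\ell'}f$ back to $t^{\ell}f$.

(2) Choose $a,b\in\Z$ with $a\ell-bm=1$. Then
\[(v,t,s)\mapsto(s^{-1}\cdot v,\;t^{\ell}s^m,\;t^bs^a)\]
is an automorphism of $\A^d\times(\A^1_*)^2$ which pulls $tf$ back to $t^{\ell}f$. So $\X_{f,\ell}\times\A^1_*$ is isomorphic to $\X_{f,1}\times\A^1_*\simeq\{f\neq0\}\times\A^1_*$, an open subset of $\A^{d+1}$. Hence $\X_{f,\ell}$ is smooth and irreducible of dimension $d$. Being a retract of its cylinder, it has trivial Picard group, so it is factorial.
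\end{proof}

\section{Factorial surfaces with isomorphic cylinders}

The polynomial $f=x^p+y^q$ has weight $pq$ for the action $s\cdot(x,y)=(s^qx,s^py)$. By Proposition \ref{prop:isos}, the second theorem of the introduction reduces to the next statement. Its proof is modeled on the classical comparison of two Weierstrass equations by pole orders at infinity.

\begin{thm}\label{thm:surfaces}
Let $f=x^p+y^q$ with $p,q\geq2$ coprime. If $\X_{f,\ell}\simeq\X_{f,\ell'}$, then $\ell'\equiv\pm\ell\pmod{pq}$.
\end{thm}

\begin{proof}
We may assume $p<q$. Put $R=\C[t^{\pm1}]$, $\kk=\C(t)$,
\[B=\mathcal{O}(\X_{f,\ell})=R[x,y]/(x^p+y^q-t^{-\ell})\quad\text{and}\quad A=B\otimes_R\kk.\]
The monomials $x^iy^j$ with $0\leq i<p$ and $j\geq0$ form a basis of $B$ over $R$ and of $A$ over $\kk$. Give $x^iy^j$ the degree $qi+pj$. These degrees are distinct, and they fill the semigroup $S=p\N+q\N$, which has finite complement in $\N$. For $h\in A\setminus\{0\}$, let $\deg h$ be the largest degree of a basis monomial occurring in $h$. Replacing $x^p$ by $t^{-\ell}-y^q$ preserves the top degree, so $\deg(gh)=\deg g+\deg h$. In particular units have degree $0$, whence $B^*=R^*=\C^*t^{\Z}$. Moreover, if $\deg h=r$, the degrees of the nonzero elements of $hA$ form the subset $r+S$ of $S$, so the basis monomials of the other degrees give a basis of $A/hA$. As $\#(\N\setminus(r+S))=r+\#(\N\setminus S)$, we get
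\begin{equation}\label{eq:deg}
\deg h=\dim_{\kk}A/hA.
\end{equation}

Identify $B$ with $\mathcal{O}(\X_{f,\ell'})$ by an isomorphism, and let $x',y',t'$ be the coordinates of the latter. Comparing units gives $t'=\gamma t^{\varepsilon}$ with $\gamma\in\C^*$ and $\varepsilon=\pm1$. So the two presentations define the same $R$, $\kk$ and $A$, and by \eqref{eq:deg} the same degree. From $\deg y'=p$ and $\deg x'=q$ we obtain $y'=ay+b$ and $x'=cx+g$, with $a,c\in\kk^*$, $b\in\kk$ and $g\in\kk[y]$. Thus
\[(cx+g)^p+(ay+b)^q=(t')^{-\ell'}.\]
In the basis $1,x,\ldots,x^{p-1}$ of $A$ over $\kk[y]$, the coefficient of $x^{p-1}$ on the left is $pc^{p-1}g$. Hence $g=0$, and
\[c^p(t^{-\ell}-y^q)+(ay+b)^q=(t')^{-\ell'}.\]
The coefficient of $y^{q-1}$ gives $b=0$, and then $a^q=c^p=\gamma^{-\ell'}t^{\ell-\varepsilon\ell'}$. Taking orders at $t=0$, we see that both $p$ and $q$ divide $\ell-\varepsilon\ell'$.
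\end{proof}

\begin{rem}
In the September 2015 version of \cite{DP}, the surfaces $\X_{f,1}$ and $\X_{f,\ell}$ are stated to be nonisomorphic for all $\ell\geq2$ coprime with $pq$ (with $p$ prime and $q\geq3$). By Proposition \ref{prop:isos}(1), the values $\ell\equiv\pm1\pmod{pq}$ have to be excluded. Theorem \ref{thm:surfaces} shows that there are no other exceptions.
\end{rem}

\section{On the affine-ruled hypersurfaces}

\begin{notation}
Fix $n\geq1$, $m\geq2$ and $\ell\geq1$. Let $R=\C[t^{\pm1},x_1,\ldots,x_n]$, let $K$ be its field of fractions and let $u=x_1\cdots x_n$. The coordinate ring $B$ of $X_{n,m,\ell}$ is generated over $R$ by $y$ and $z$, with the single relation
\begin{equation}\label{eq:rel}
u^2z=y^m+t^{-\ell}.
\end{equation}
\end{notation}

Recall that a derivation is locally nilpotent if each element is annihilated by one of its powers.

\begin{lemma}\label{lem:basis}
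The monomials $y^iz^j$ with $0\leq i<m$ and $j\geq0$ form a basis of $B$ over $R$. The ring $B$ is a subring of $B\otimes_RK=K[y]$, and $B\cap(K+Ky)=R+Ry$. Finally, $R$ is the kernel of a locally nilpotent derivation of $B$.
\end{lemma}

\begin{proof}
The relation is monic in $y$, which gives the basis and hence the inclusion. In $K[y]$, the basis monomials have the distinct degrees $i+mj$. So $B\cap K=R$ and $B\cap(K+Ky)=R+Ry$. The locally nilpotent derivation $u^2\,d/dy$ of $K[y]$ sends $y$ to $u^2$ and $z$ to $my^{m-1}$. It therefore restricts to $B$, with kernel $B\cap K=R$.
\end{proof}

The following statement contains the main theorem.

\begin{thm}\label{thm:main}
For $\ell,\ell'\geq1$, the varieties $X_{n,m,\ell}$ and $X_{n,m,\ell'}$ are affine-ruled, and they are isomorphic if and only if $\ell'\equiv\pm\ell\pmod m$. If $\ell$ and $\ell'$ are coprime with $m$, they are smooth and factorial of dimension $n+2$, with isomorphic $\A^1_*$-cylinders.
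\end{thm}

\begin{proof}
The open subset $\{u\neq0\}$ is isomorphic to $(\A^1_*)^{n+1}\times\A^1$. The polynomial $u^2z-y^m$ has weight $m$ for the action $s\cdot(x,y,z)=(x,sy,s^mz)$. So Proposition \ref{prop:isos} leaves only the ``only if'' assertion to prove.

Identify $B$ with $\mathcal{O}(X_{n,m,\ell'})$ by an isomorphism, and mark with a prime the objects coming from this second presentation. By Proposition \ref{prop:lnd} below, $R$ lies in the kernel of every locally nilpotent derivation, so $R\subset R'$ by Lemma \ref{lem:basis}. By symmetry $R=R'$. Then $K[y]=K[y']$, hence $K+Ky=K+Ky'$, and intersecting with $B$ gives $R+Ry=R+Ry'$. Thus $y=ay'+b$ with $a\in R^*$ and $b\in R$. Since each of $t$ and $t'$ generates $R^*/\C^*\simeq\Z$, we have $a\in\C^*t^k$ and $t'\in\C^*t^{\varepsilon}$ for some $k\in\Z$ and $\varepsilon=\pm1$.

Now expand \eqref{eq:rel} in the $R$-basis $(y')^i(z')^j$:
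\[u^2z=a^m(u')^2z'+\sum_{i=1}^{m-1}\binom{m}{i}a^ib^{m-i}(y')^i+\bigl(b^m+t^{-\ell}-a^m(t')^{-\ell'}\bigr).\]
The left side lies in $x_1B$, so every coefficient lies in $x_1R$. The coefficient of $(y')^{m-1}$ shows that $x_1$ divides $b$. The constant coefficient then shows that $x_1$ divides $t^{-\ell}-a^m(t')^{-\ell'}$. This element belongs to $\C[t^{\pm1}]$, so it is zero. Comparing exponents gives $\ell=\varepsilon\ell'-km$.
\end{proof}

\begin{prop}\label{prop:lnd}
Every locally nilpotent derivation $D$ of $B$ vanishes on $R$.
\end{prop}

\begin{proof}
We first recall, with their proofs, some standard facts (cf.~\cite[Chapter 1]{F-Book}). For $h\neq0$, let $\deg_Dh$ be the largest $r\geq0$ with $D^rh\neq0$. As $B$ is a domain of characteristic zero, Leibniz's formula gives $\deg_D(gh)=\deg_Dg+\deg_Dh$. So $D$ annihilates every factor of a nonzero element of its kernel, and in particular every unit. Also, if $g$ divides $Dh\neq0$, then $\deg_Dg<\deg_Dh$. Hence
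\begin{equation}\label{eq:div}
g\mid Dh\ \text{ and }\ h\mid Dg\quad\Longrightarrow\quad Dg=0\ \text{ or }\ Dh=0.
\end{equation}
For $g=h$, this says that $h\mid Dh$ implies $Dh=0$.

Since $t$ is a unit and the $x_i$ play symmetric roles, it suffices to show that $x_1\mid Dx_1$. We may assume $D\neq0$. Grade $B$ by giving weight $1$ to $x_1$, weight $-2$ to $z$ and weight $0$ to the other variables; the relation \eqref{eq:rel} is homogeneous. Homogeneous elements of positive weight are divisible by $x_1$, and those of negative weight by $z$. As $B$ is finitely generated, $D$ is a finite sum of nonzero homogeneous derivations of distinct weights. Let $\delta$ be the one of lowest weight $e$. If $e\geq0$, then all components of $Dx_1$ have positive weight, and we are done.

Suppose that $e<0$. For $h$ homogeneous of weight $w$, the element $\delta^rh$ is the component of weight $w+re$ of $D^rh$. So $\delta$ is locally nilpotent, and the facts above apply to it. We have $\delta t=0$, and $\delta z=0$ because $\delta z$ has negative weight and is thus divisible by $z$. Applying $\delta$ to \eqref{eq:rel} gives
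\begin{equation}\label{eq:diff}
2uz\,\delta u=my^{m-1}\,\delta y.
\end{equation}
By \eqref{eq:rel}, $y$ is invertible modulo $u$, and $uz$ is invertible modulo $y$. As $m\geq2$, it follows that $u\mid\delta y$ and $y\mid\delta u$. One of $\delta u$ and $\delta y$ vanishes by \eqref{eq:div}, hence both do by \eqref{eq:diff}. So $\delta$ annihilates $t$, $y$, $z$ and the factors $x_1,\ldots,x_n$ of $u$. This contradicts $\delta\neq0$.
\end{proof}

\section{Nonisomorphic varieties with isomorphic squares}

We end with the application given in \cite[Section 4]{DP}, using a single instance of the change of variables found there.

\begin{prop}
For every $d\geq2$, there are nonisomorphic smooth affine varieties $X$ and $Y$ of dimension $d$ with $X\times X\simeq Y\times Y$.
\end{prop}

\begin{proof}
Take $f=x^2+y^5$ if $d=2$, and $f=x_1^2\cdots x_{d-2}^2z-y^{10}$ if $d\geq3$. In both cases $f$ has weight $10$. The varieties $X=\X_{f,1}$ and $Y=\X_{f,3}$ are smooth of dimension $d$ by Proposition \ref{prop:isos}, and nonisomorphic by Theorems \ref{thm:surfaces} and \ref{thm:main}. Since $3\cdot67-10\cdot20=1$, the map
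\[(v,t,w,s)\mapsto\bigl(s^{-1}\cdot v,\;t^3s^{10},\;(t^2s^7)\cdot w,\;t^{-20}s^{-67}\bigr)\]
is an automorphism of $(\A^d\times\A^1_*)^2$. It pulls $tf(v)$ and $sf(w)$ back to $t^3f(v)$ and $s^3f(w)$, so it maps $Y\times Y$ onto $X\times X$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{D-Dan} A. Dubouloz, \emph{Additive group actions on Danielewski varieties and the cancellation problem}, Math. Z. \textbf{255} (2007), 77--93.

\bibitem{D-Tori} A. Dubouloz, \emph{On the cancellation problem for algebraic tori}, arXiv:1412.2213.

\bibitem{DP} A. Dubouloz and P.-M. Poloni, \emph{Affine-ruled varieties without the Laurent cancellation property}, arXiv:1509.07803.

\bibitem{F-Book} G. Freudenburg, \emph{Algebraic theory of locally nilpotent derivations}, Encyclopaedia Math. Sci. \textbf{136}, Springer, 2006.

\bibitem{F-Laurent} G. Freudenburg, \emph{Laurent cancellation for rings of transcendence degree one}, arXiv:1309.4737.

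\bibitem{G} S. A. Gaifullin, \emph{Automorphisms of Danielewski varieties}, arXiv:1709.09237.

\bibitem{GG} P. Ghosh and N. Gupta, \emph{On generalised Danielewski and Asanuma varieties}, arXiv:2208.14238.

\bibitem{ML} L. Makar-Limanov, \emph{On the group of automorphisms of a surface $x^ny=P(z)$}, Israel J. Math. \textbf{121} (2001), 113--123.

\bibitem{P} P.-M. Poloni, \emph{Classification(s) of Danielewski hypersurfaces}, arXiv:0912.3241.

\end{thebibliography}

\end{document}
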